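\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fl{\mathfrak l}
\def\fz{\mathfrak z}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cZ{\mathcal Z}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}
\def\Pic{\mathrm{Pic}}
\def\tG{\widetilde\Gamma}

\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Regular reductions for $\fgl_n$ have no small compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

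\begin{abstract}
The centralizers of the regular elements of $\fgl_n$ form a smooth open
subset of the variety of reductions. We prove that for $n\ge 35$ its
anticanonical ring is not finitely generated. Hence each of its
compactifications adds a divisor, and none is a Mori dream space.
It also follows that the main component of $Hilb^n\PP^{n-1}$ is not a
Mori dream space, and that the prime ideal of non regular matrices has a
non Noetherian symbolic Rees algebra.
\end{abstract}

\section{Introduction}

Iliev and Manivel attached a smooth Fano variety of Picard number one to
each of the four Severi varieties \cite{im1}. In \cite{im2} they asked
what becomes of the second of these varieties when matrices of order three
are replaced by matrices of order $n$. Their candidate is the
{\it variety of reductions} $Red(n)$, the closure in a Grassmannian of the
space $PGL_n/N$ of Cartan subalgebras of $\fgl_n$. Here $N$ is the normalizer
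of a maximal torus, and the ground field is $\CC$.

The well behaved part of $Red(n)$ is the open set $X_n$ of
{\it regular reductions}, that is, of centralizers of regular matrices.
It is the variety of regular centralizers of Donagi and Gaitsgory
\cite{dg}. It is smooth, it adds a single divisor to $PGL_n/N$, and its
Picard group has rank one. By a computation of \cite{im2}, its canonical
class is $-3$ times the hyperplane class, up to torsion. So for every $n$
it looks like a Fano variety of Picard number one and index three from
which a subset of codimension at least two has been removed. For $n\le 4$
this is what it is, and the Fano variety is $Red(n)$.

For larger $n$, Le Barbier Gr\"unewald asked for the codimension of
$Red(n)-X_n$. He pointed out that this set might contain divisors swept
out by infinitely many orbits \cite{lb}, a possibility not taken into
account in \cite{im2}. Such divisors exist. Ercan recently exhibited a
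divisor of non curvilinear schemes in the main component of
$Hilb^n\CC^d$ for $n\ge 10$ and $d\ge 5$ \cite{ercan}, and for $d=n-1$ it
gives a divisor in $Red(n)-X_n$. This shows that the closure in the
Grassmannian is too large. It leaves open whether the unwanted divisors can
be removed by contractions and flips, so that the expected Fano variety
would exist in some other embedding. Such a variety would be the
projective spectrum of the anticanonical ring of $X_n$.

We show that it does not exist. Our main result, Theorem \ref{main}, is
that {\it for $n\ge 35$ the anticanonical ring of $X_n$ is not finitely
generated}. We deduce that {\it every complete variety containing $X_n$ as
a dense open subset has a divisor at infinity, and no such variety is a Mori
dream space} (Theorem \ref{compact}). No equivariance and no condition on
the singularities are assumed. In particular, the normalized main
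component of $Hilb^n\PP^d$ is not a Mori dream space for $n\ge 35$ and
$d\ge n-1$, whereas $Hilb^n\PP^2$ always is one \cite{abch}.

The theorem has an elementary form: {\it the polynomials on $\fgl_n$ whose
restriction to each Cartan subalgebra is a polynomial in the Vandermonde
determinant do not form a finitely generated algebra}. This is a
counterexample to Hilbert's fourteenth problem which, unlike that of Nagata
\cite{nagata}, depends on no choice of parameters. Another consequence is
that {\it the ideal of non regular elements has a non Noetherian symbolic
Rees algebra in every simple Lie algebra of rank at least $35$}
(Theorem \ref{rees}). Primes with non Noetherian symbolic Rees algebras
have been known since Roberts answered a question of Cowsik \cite{roberts},
see also \cite{gnw}. Our example is a classical variety. In $\fsl_n$ it is
the projection from the identity of the variety of matrices of corank at
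least two, whose own symbolic Rees algebra is finitely generated \cite{dep}.

The first part of the paper holds for all $n$. We show that finite
generation for $X_n$ passes to certain flag bundles over Hilbert schemes.
There it forces nef line bundles to be semiample on every complete
subvariety that is cut out by functions in a neighbourhood. Each such line
bundle produces new subvarieties of the same kind, so the argument can be
repeated. In the second part we start from a linear system of degree $35$ on
a plane septic. After two steps we reach a nodal plane quartic, on whose
normalization a non torsion line bundle of degree zero would have to be
semiample.

This last obstruction goes back to Rees and Zariski \cite{rees,zariski},
and our use of it is close in spirit to Keel's non semiample bundles on
moduli spaces of curves \cite{keel}. The implication from nef to semiample
is a relative form of a basic property of Mori dream spaces \cite{hk}. For
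earlier transfers of finite generation through quotients, see
\cite{baker,ct}, and for projective bundles that are not Mori dream spaces,
see \cite{ghps}.

\section{Regular reductions for $\fgl_n$}

Varieties are irreducible, $\PP V$ is the space of lines in $V$, and
$n\ge 2$.

\subsection{The section ring}

A matrix $x\in\fgl_n$ is {\it regular} if its centralizer has dimension
$n$, in which case this centralizer is $\CC[x]$. The non regular matrices
form an irreducible subvariety of codimension three, in which the
semisimple ones are dense. We denote its ideal by $J\subset\CC[\fgl_n]$.

We view $Red(n)$ inside $G(n,\fgl_n)$, with Pl\"ucker line bundle $\cO(1)$.
The centralizer map
$$c:\fgl_n^{reg}\lra X_n,\qquad
x\mapsto [I\wedge x\wedge\cdots\wedge x^{n-1}],$$
identifies $\fgl_n^{reg}$ with an open subset of the tautological vector
bundle over $X_n$ that meets every fiber. So $c$ has local sections, and
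$X_n$ is smooth of dimension $n(n-1)$, see \cite{dg,lb}.

The orbits of $PGL_n$ in $X_n$ correspond to the Jordan types of regular
matrices. Exactly one has codimension one, the orbit $\cO_{bound}$ of
\cite{im2}. The open orbit has finite Picard group, since the normalizer of
a maximal torus of $SL_n$ has finitely many characters. Moreover $\cO(1)$ is
not torsion, since $X_n$ contains lines. Hence $\cO(1)$ generates a subgroup
of finite index of $\Pic(X_n)$. The computation of \cite[2.4]{im2} takes place
in $X_n$, and gives $K_{X_n}=\cO(-3)$ up to torsion. We let
$$R_n=\bigoplus_{k\in\ZZ}H^0(X_n,\cO(k)).$$

On a Cartan subalgebra, the product $\Delta=\prod_{i<j}(x_j-x_i)$ of the
differences of the eigenvalues is a polynomial, defined up to sign.

\begin{prop}\label{ring}
We have $H^0(X_n,\cO(k))=0$ for $k<0$. For $k\ge 0$, pull-back by $c$
identifies $H^0(X_n,\cO(k))$ with each of the following spaces:
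\begin{enumerate}
\item the polynomials on $\fgl_n$ whose restriction to every Cartan
subalgebra is a constant multiple of $\Delta^k$;
\item the forms of degree $k\binom n2$ in the symbolic power $J^{(k)}$.
\end{enumerate}
\end{prop}

\proof Evaluating a section of $\cO(k)$ on
$I\wedge x\wedge\cdots\wedge x^{n-1}$ gives a function on $\fgl_n^{reg}$,
homogeneous of degree $k\binom n2$. It extends to a polynomial, so it
vanishes if $k<0$. On the Cartan subalgebra with minimal idempotents
$e_1,\ldots,e_n$ we have
$$I\wedge x\wedge\cdots\wedge x^{n-1}=\Delta(x)\,e_1\wedge\cdots\wedge e_n,$$
so this polynomial is as in 1. Conversely, by the same formula a polynomial
as in 1 defines a section of $\cO(k)$ over the open orbit. Computing it with
local sections of $c$, we see that it is regular on $X_n$.

By the Zariski--Nagata theorem, $J^{(k)}$ consists of the polynomials of
multiplicity at least $k$ at every non regular matrix. The restriction of
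such a polynomial to a Cartan subalgebra is divisible by $\Delta^k$. So the
second space is contained in the first.

Now let $f$ be as in 1, and let $x$ be semisimple and non regular. Let $h$
be a semisimple matrix commuting with $x$, and $y$ any matrix. The arc
$e^{ty}(x+th)e^{-ty}$ lies in a moving Cartan subalgebra, and $f$ vanishes
along it to order at least $k$ at $t=0$. The tangent vectors $h+[y,x]$ of
these arcs are dense in $\fgl_n$. Hence $f$ has multiplicity at least $k$
at $x$, and by semicontinuity $f\in J^{(k)}$. \qed

\subsection{Finite generation and isolated subvarieties}

For line bundles $L_1,\ldots,L_r$ on a smooth variety $X$, consider the
$\ZZ^r$-graded domain
$$R(X;L_1,\ldots,L_r)=\bigoplus_{m\in\ZZ^r}
H^0(X,L_1^{m_1}\ot\cdots\ot L_r^{m_r}).$$
We say that $X$ {\it has property} (F) if all these $\CC$-algebras are
finitely generated. The variety $X$ need not be complete. The next lemma is
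standard.

\begin{lemm}\label{F}
Let $X$ be a smooth variety.
\begin{enumerate}
\item If $L_1,\ldots,L_r$ span $\Pic(X)\ot\QQ$ and $R(X;L_1,\ldots,L_r)$ is
finitely generated, then $X$ has {\rm (F)}.
\item If $X$ has {\rm (F)}, so has every non empty open subset.
\item If $P\ra X$ is a principal bundle under a connected reductive group
and $P$ has {\rm (F)}, then $X$ has {\rm (F)}.
\end{enumerate}
\end{lemm}

\proof 1. Let $M_1,\ldots,M_s$ be other line bundles. The lattice
$\ZZ^{r+s}$ grading $R(X;L,M)$ has a sublattice $\ZZ^r\oplus K$ of finite
index, where $K$ parametrizes trivial line bundles. The corresponding
subring is a ring of Laurent polynomials over $R(X;L)$. The domain
$R(X;L,M)$ is integral over this subring, and the extension of fraction
fields is finite. By finiteness of the integral closure, $R(X;L,M)$ is
finitely generated. So is $R(X;M)$, its ring of invariants under a torus.

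2. Let $U\subset X$ be open, and let $D_1,\ldots,D_q$ be the divisorial
components of $X-U$. Line bundles on $U$ extend to $X$, and $R(U;L)$ is a
quotient of $R(X;L,\cO(D_1),\ldots,\cO(D_q))$.

3. The ring $R(X;L)$ is the ring of invariants in $R(P;L)$. \qed

\medskip
Thus $X_n$ has (F) if and only if $R_n$ is finitely generated, if and only
if the anticanonical ring of $X_n$ is finitely generated.

Call a complete connected closed subset $\Sigma\subset X$ {\it isolated} if
it is the common zero set of finitely many regular functions on some open
neighbourhood. Equivalently, $\Sigma$ is a complete connected component of a
fiber of a morphism from an open subset of $X$ to some variety. We give
$\Sigma$ its reduced structure.

\begin{lemm}\label{nef}
Let $X$ be a smooth quasi-projective variety with property {\rm (F)}, let
$\Sigma\subset X$ be isolated, and let $L$ be a line bundle on $X$.
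\begin{enumerate}
\item If $L_{|\Sigma}$ is nef, a positive power of $L$ is globally generated
on a neighbourhood of $\Sigma$.
\item If $L_{|\Sigma}$ is the pull-back of an ample line bundle by a
morphism $g$ from $\Sigma$ to a projective variety, every connected
component of a fiber of $g$ is isolated in $X$.
\end{enumerate}
\end{lemm}

\proof Let $U$ be open in $X$ and let $f:U\ra\CC^r$ satisfy
$f^{-1}(0)=\Sigma$. Extend $f$ to a projective morphism $\bar U\ra\CC^r$,
with $U$ open and dense in $\bar U$. Let $\bar U\ra S\ra\CC^r$ be its Stein
factorization. The set $\Sigma$ is connected, and is open and closed in the
fiber of $\bar U$ over $0$. So it is the fiber of $\bar U\ra S$ over a point
$s$. The image of $\bar U-U$ in $S$ is closed and misses $s$. After
shrinking $S$ and $U$, we may therefore assume that $\Sigma$ is the fiber
over $s$ of a projective morphism $U\ra S$, with $S$ affine.

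Let $H$ be ample on $X$. By Lemma \ref{F}, the ring $R(U;L,H)$ has a finite
set of homogeneous generators. For $x\in\Sigma$, let
$\sigma_x\subset\mathbb R^2$ be the cone spanned by the degrees of the
generators that do not vanish at $x$. It is a closed rational cone. A
lattice point $(a,b)\ne 0$ belongs to it exactly when some positive power of
$L^a\ot H^b$ has a section on $U$ that does not vanish at $x$.

If $a,b>0$, then $L^a\ot H^b$ is ample on $\Sigma$. It is therefore ample
over a principal open neighbourhood of $s$ \cite[Theorem 1.2.17]{laz}.
Sections over this neighbourhood extend to $U$ after multiplication by a
function on $S$ that does not vanish at $s$. So $(a,b)\in\sigma_x$. Since
$\sigma_x$ is closed, it contains $(1,0)$. This holds for all $x\in\Sigma$,
and the first claim follows by quasi-compactness.

For the second claim, let $h$ be the morphism to a projective space defined
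near $\Sigma$ by sections that generate a power of $L$. A connected closed
subset of $\Sigma$ is contracted to a point by $h$ if and only if $L$ is
numerically trivial on it, and the same is true for $g$. So the connected
components of the fibers of $g$ are connected components of fibers of
$(f,h)$. \qed

\medskip
The lemma requires no information on the normal bundle of $\Sigma$. This is
what will allow us to apply it several times in a row.

\subsection{Flag bundles over the Hilbert scheme}

For $1\le d\le n-1$, let $\cH_{n,d}\subset Hilb^n\PP^d$ be the open set of
curvilinear subschemes that are contained in no hyperplane. It is smooth and
irreducible of dimension $nd$. Write $\cO(k)^{[n]}$ for the vector bundle
with fiber $H^0(\cO_Z(k))$ at $Z$.

If $Z$ is curvilinear, the algebra $H^0(\cO_Z)$ is generated by one element,
and $H^0(\cO_Z(1))$ is a free module of rank one over it. Any isomorphism
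$H^0(\cO_Z(1))\simeq\CC^n$ therefore turns $H^0(\cO_Z)$ into a point of
$X_n$. Conversely, for $\fa\in X_n$ the $\fa$-module $\CC^n$ is free of rank
one, and its sections embed ${\rm Spec}\,\fa$ in $\PP^{n-1}$. In this way
$$\cH_{n,n-1}\simeq X_n.$$

For smaller $d$, the points of $Z$ satisfy $w=n-d-1$ linear relations. These
form the vector bundle
$$\cE=\ker\Big((\cO(1)^{[n]})^*\lra H^0(\PP^d,\cO(1))^*\ot\cO\Big)$$
of rank $w$ on $\cH_{n,d}$. Let $\cF_{n,d}\ra\cH_{n,d}$ be the bundle of
complete flags in $\cE$, with tautological flag
$\cE_1\subset\cdots\subset\cE_w=\cE$.

\begin{prop}\label{transfer}
If $X_n$ has {\rm (F)}, then $\cF_{n,d}$ has {\rm (F)}.
\end{prop}

\proof Let $Y$ be the variety parametrizing the following data: independent
vectors $v_0,\ldots,v_d\in\CC^n$, a complete flag in the dual of
$\CC^n/\langle v_0,\ldots,v_d\rangle$, and a generator of each graded piece
of this flag. Then $Y=GL_n/U$, where $U$ is the unipotent radical of a
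parabolic subgroup with Levi factor $GL_{d+1}\times(\CC^*)^w$. For such
subgroups the ring $\CC[Y]=\CC[GL_n]^U$ is finitely generated
\cite{grosshans}.

The group $\Pic(X_n\times Y)=\Pic(X_n\times GL_n)$ is generated by
$\Pic(X_n)$, and the section ring of $\cO(1)$ on $X_n\times Y$ is
$R_n\ot\CC[Y]$. So $X_n\times Y$ has (F).

Let $P\ra\cF_{n,d}$ be the principal $GL_n\times(\CC^*)^w$-bundle obtained
by choosing an isomorphism $H^0(\cO_Z(1))\simeq\CC^n$ and a generator of
each $\cE_i/\cE_{i-1}$. We map $P$ to $X_n\times Y$ by taking
$\fa=H^0(\cO_Z)$, and for $v_0,\ldots,v_d$ the restrictions to $Z$ of the
coordinates of $\PP^d$. This morphism is injective, because $Z$ is the image
of ${\rm Spec}\,\fa$ under the map defined by the sections $v_i$ of the
invertible $\fa$-module $\CC^n$. Both varieties are smooth of dimension
$n^2+nd+\binom{w+1}{2}$. By Zariski's main theorem $P$ is open in
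$X_n\times Y$, and we conclude by parts 2 and 3 of Lemma \ref{F}. \qed

\section{Regular reductions for $n\ge 35$}

We can now state the main result.

\begin{theo}\label{main}
For $n\ge 35$, neither the ring $R_n$ nor the anticanonical ring of $X_n$ is
finitely generated.
\end{theo}

By Proposition \ref{transfer}, it is enough to show that $\cF_{n,n-33}$ does
not have (F). This is done in 3.1--3.4, and the last two subsections draw
the consequences. We write $S_j=H^0(\PP^2,\cO(j))$.

\subsection{A linear system on a plane septic}

Fix a smooth plane curve $C$ of degree seven. It has genus $15$, and
$K_C=\cO_C(4)$. A general line bundle of degree $14$ on $C$ has no
cohomology, so we can fix a line bundle $A$ of degree $35$ such that
\begin{equation}\label{acyclic}
H^0(C,A(-3))=H^1(C,A(-3))=0.
\end{equation}
Then $|A|\simeq\PP^{20}$, and the space $V=H^0(C,A(3))$ has dimension $42$.
By (\ref{acyclic}), the sheaf $A(-2)$ on $\PP^2$ is $0$-regular in the sense
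of Castelnuovo and Mumford. In particular $A(-1)$ is globally generated, and
\begin{equation}\label{onto}
S_3\ot H^0(C,A)\lra V\quad\mbox{is surjective.}
\end{equation}

\begin{lemm}\label{septic}
A divisor $D\in|A|$ imposes independent conditions on septics, and $C$ is the
only septic containing it. The subvariety $|A|$ of $Hilb^{35}\PP^2$ is
isolated.
\end{lemm}

\proof By Serre duality, $H^0(C,\cO_C(7)(-D))$ is dual to
$H^1(C,A(-3))=0$. Since $\dim S_7=36$, this gives the first sentence.

The subschemes of length $35$ that lie on a unique septic, this septic being
smooth, form an open subset of $Hilb^{35}\PP^2$. It maps to the relative
Picard scheme of the family of smooth septics, and $|A|$ is the fiber over
$(C,A)$. \qed

\subsection{Adding points}

Let $n=35+t$ and $d=2+t=n-33$. Choose coordinates
$x_0,x_1,x_2,z_1,\ldots,z_t$ on $\PP^d$, and put $C$ in the plane
$z_1=\cdots=z_t=0$. Let $y_i$ be the point at which only the coordinate $z_i$
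is non zero. We get a subvariety
$$\Sigma_0=\{D\cup\{y_1,\ldots,y_t\},\ D\in|A|\}\subset\cH_{n,d},$$
which we identify with $|A|$.

\begin{prop}\label{isolated}
The subvariety $\Sigma_0$ is isolated in $\cH_{n,d}$.
\end{prop}

\proof We may assume that $t>0$. The ideal of $C\cup\{y_1,\ldots,y_t\}$ is
generated by the equation of $C$, the $x_iz_j$, and the $z_iz_j$ for
$i\ne j$. So this scheme is cut out by the space $W_0$ of septics containing
it. By Lemma \ref{septic}, every $Z\in\Sigma_0$ imposes independent
conditions on septics, and $H^0(I_Z(7))=W_0$.

Let $S$ be an affine neighbourhood of $W_0$ in the Grassmannian of spaces of
septics of codimension $n$. Let $U\subset\cH_{n,d}$ be the open set of those
$Z$ for which $H^0(I_Z(7))$ has codimension $n$ and belongs to $S$. The
fiber $\Phi$ of $U\ra S$ over $W_0$ consists of the schemes
$D\cup\{y_1,\ldots,y_t\}$, where $D$ runs over an open subset of
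$Sym^{35}C$. It remains to cut $\Sigma_0$ out of $\Phi$ by functions defined
on a neighbourhood of $\Sigma_0$ in $U$.

Take functions that define $|A|$ in a neighbourhood in the smooth variety
$Hilb^{35}\PP^2$. Their polar divisors miss $|A|$. So we can write them as
$\sigma_1/\sigma_0,\ldots,\sigma_r/\sigma_0$, where the $\sigma_i$ are global
sections of a line bundle $\mathcal M$ and $\sigma_0$ has no zero on $|A|$.
By \cite{fogarty}, $\mathcal M$ is a product of powers of
$\det\cO^{[35]}$ and $\det\cO(1)^{[35]}$. Let $\widetilde{\mathcal M}$ be the
same product of powers of $\det\cO^{[n]}$ and $\det\cO(1)^{[n]}$ on $U$. We
will extend the restrictions of the $\sigma_i$ to $\Phi$ to sections of
$\widetilde{\mathcal M}$.

\smallskip
We first separate the extra points, after an \'etale base change. Let
$\cB\subset S\times\PP^d$ be the universal base scheme. For each $i$, choose
$d$ elements of $W_0$ that give local coordinates at $y_i$, and extend them
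to sections of the tautological bundle over $S$. Their common zero scheme
contains $\cB$, and is \'etale over $S$ at $(W_0,y_i)$. So there is an affine
\'etale neighbourhood $(S',s')$ of $(S,W_0)$, with morphisms
$\eta_i:S'\ra\PP^d$ sending $s'$ to $y_i$, such that
$$\cB\times_SS'=\cB_0\sqcup\cB_1\sqcup\cdots\sqcup\cB_t,$$
where $\cB_i$ is a closed subscheme of the graph of $\eta_i$ for $i>0$. The
scheme $\cB_0$ is proper over $S'$, with fiber $C$ over $s'$. After shrinking
$S'$, we may assume that $\cB_0$ avoids the linear space
$\Lambda=\{x_0=x_1=x_2=0\}$, and that the $\eta_i^*\cO(1)$ are trivial.

Let $U'$ be the connected component of the smooth scheme $U\times_SS'$ that
contains $\Phi\times\{s'\}$. The universal subscheme over $U'$ splits
according to the $\cB_i$, and each piece has constant length. It is therefore
the disjoint union of the graphs of the $\eta_i$ and of a flat family
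$\cZ_0$ of length $35$ that avoids $\Lambda$.

\smallskip
Projecting $\cZ_0$ from $\Lambda$ defines a morphism
$$\psi:U''\lra Hilb^{35}\PP^2$$
on the open set $U''\subset U'$ where the projection embeds the fibers of
$\cZ_0$. This open set contains $\Phi\times\{s'\}$, where $\psi$ forgets the
points $y_i$.

We claim that $U'-U''$ has codimension at least two. Since $U'$ is \'etale
over $\cH_{n,d}$, it is enough to consider the set of $Z\in\cH_{n,d}$ with a
subscheme of length two that avoids $\Lambda$ and is contracted by the
projection. Among reduced schemes this is a condition of codimension two.
The non reduced schemes form an irreducible divisor of $\cH_{n,d}$, whose
general member does not satisfy the condition. This proves the claim.

On $U''$, the pull-back of $\cO(k)^{[n]}$ is the direct sum of
$\psi^*\cO(k)^{[35]}$ and a trivial bundle. So $\psi^*\mathcal M$ is
isomorphic to the pull-back of $\widetilde{\mathcal M}$. The sections
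$\psi^*\sigma_i$ extend to $U'$ by the claim, and we extend them by zero to
the other components of $U\times_SS'$. By flat base change,
$$H^0(U\times_SS',\widetilde{\mathcal M})=
H^0(U,\widetilde{\mathcal M})\ot_{\CC[S]}\CC[S'].$$
Write $\psi^*\sigma_i=\sum_j\tau_{ij}\ot a_{ij}$, and set
$\tilde\sigma_i=\sum_ja_{ij}(s')\tau_{ij}$. This is a section of
$\widetilde{\mathcal M}$ on $U$ that agrees with $\sigma_i$ on $\Phi$. The
functions $\tilde\sigma_i/\tilde\sigma_0$ for $i>0$, together with equations
of $W_0$ in $S$, define $\Sigma_0$ in a neighbourhood. \qed

\subsection{A plane in the linear system}

Here the bundle of relations $\cE$ has rank $32$. On $\Sigma_0=|A|$, and on
varieties mapping to it, $\cO(1)$ will denote the hyperplane bundle of $|A|$.

\begin{lemm}\label{steiner}
On $\Sigma_0$ there is an exact sequence
$$0\lra S_3\ot\cO(-1)\lra V\ot\cO\lra\cE(-1)\lra 0,$$
whose first map, at the point defined by $s\in H^0(C,A)$, is the
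multiplication by $s$.
\end{lemm}

\proof The forms $z_i$ vanish on $C$ and give a basis of the sections of
$\cO_{\PP^d}(1)$ over $\{y_1,\ldots,y_t\}$, where the $x_i$ vanish. So the
restriction of $\cE$ to $\Sigma_0$ does not depend on $t$, and we may assume
that $t=0$. The universal divisor $\cD\subset|A|\times C$ gives a sequence
$$0\lra\cO(-1)\boxtimes A^{-1}(1)\lra\cO\boxtimes\cO_C(1)\lra
(\cO\boxtimes\cO_C(1))_{|\cD}\lra 0.$$
Its direct image on $|A|$ is
$$0\ra S_1\ot\cO\ra\cO(1)^{[35]}\ra H^1(A^{-1}(1))\ot\cO(-1)\ra
H^1(\cO_C(1))\ot\cO\ra 0.$$
By Serre duality the two $H^1$ are dual to $V$ and to $S_3$. Dualizing and
twisting by $\cO(-1)$ gives the result. \qed

\medskip
Let $M$ be the rank $14$ bundle on $\PP^2$ whose fiber at a point is the
space of quartics through that point:
$$0\lra M\lra S_4\ot\cO\lra\cO(4)\lra 0.$$

\begin{prop}\label{plane}
There is a subspace $V'\subset V$ of dimension $24$ such that
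$$\Pi=\{[s]\in|A|,\ sS_3\subset V'\}$$
is a projective plane, and such that the subbundle of $\cE(-1)_{|\Pi}$ with
fibers $V'/sS_3$ is isomorphic to $M(1)$.
\end{prop}

\proof Let $Q=T_{\PP^2}(-1)$, a globally generated bundle of rank two with
determinant $\cO(1)$. The bundle $Q^*\ot A=Q\ot A(-1)$ on $C$ is globally
generated of rank two, so it has a nowhere vanishing section. This gives an
exact sequence
$$0\lra A^{-1}(1)\lra Q_{|C}\lra A\lra 0.$$
Let $j=0$ or $3$. The bundle $Q(j-7)$ on $\PP^2$ has no $H^0$ and no $H^1$,
so $H^0(\PP^2,Q(j))=H^0(C,Q(j))$. The line bundle $A^{-1}(j+1)$ has negative
degree. Hence we get exact sequences
$$0\lra H^0(\PP^2,Q(j))\lra H^0(C,A(j))\stackrel{\partial_j}{\lra}
H^1(C,A^{-1}(j+1)).$$
We let $V'=H^0(\PP^2,Q(3))=\ker\partial_3$. By the Euler sequence its
dimension is $3\cdot 10-6=24$.

For $s\in H^0(C,A)$, the inclusion $sS_3\subset V'$ means that
$q\,\partial_0(s)=0$ for all $q\in S_3$. By Serre duality $\partial_0(s)$ is a
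linear form on $V$, and $q\,\partial_0(s)$ is the linear form
$u\mapsto\partial_0(s)(qu)$ on $H^0(C,A)$. By (\ref{onto}), the inclusion is
therefore equivalent to $\partial_0(s)=0$. Thus $\Pi=\PP H^0(\PP^2,Q)$.

A non zero section $s$ of $Q$ vanishes at a single reduced point, and this
identifies $\Pi$ with $\PP^2$. The Koszul complex of $s$, twisted by
$\cO(3)$, gives
$$0\lra S_3\stackrel{s}{\lra}V'\stackrel{\wedge s}{\lra}
H^0(\PP^2,I_{[s]}(4))\lra 0.$$
The second map is linear in $s$. So it defines a surjection
$V'\ot\cO_\Pi\ra M(1)$ with kernel $S_3\ot\cO(-1)$. \qed

\subsection{A nodal quartic}

Let $\tG$ be a smooth curve of genus two. Choose distinct points $p,p'$ on it
such that
$$\xi=K_{\tG}(-p-p')$$
is not torsion. The linear system $|K_{\tG}+p+p'|$ defines a birational
morphism $\nu$ onto a plane quartic $\Gamma$, whose only singularity is a
node at $\nu(p)=\nu(p')$. We regard $\Gamma$ as a curve in $\Pi$, with
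equation $f\in S_4$. On $\Gamma$, the quartic $f$ is a nowhere vanishing
section of $M$, and the quotient is the rank $13$ bundle
$$M_\Gamma=\ker\big((S_4/\CC f)\ot\cO_\Gamma\lra\cO_\Gamma(4)\big).$$

\begin{lemm}\label{quartic}
There is an exact sequence
$$0\lra M'\lra\nu^*M_\Gamma\lra\cO_{\tG}(-p-p')\lra 0,$$
where $M'$ is semistable of slope $-7/6$.
\end{lemm}

\proof Let $B=\nu^*\cO(4)$ and $B'=B(-p-p')$. The line bundle $B'$ has degree
$14$, so it is globally generated and $h^0(B')=13$. The quartics through the
node form a hyperplane in the $14$-dimensional space $S_4/\CC f$. This
hyperplane injects into $H^0(B')$, hence equals it. The evaluation maps give
a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\ra&H^0(B')\ot\cO&\ra&(S_4/\CC f)\ot\cO&\ra&\cO&\ra&0\\
 & &\downarrow& &\downarrow& &\downarrow& & \\
0&\ra&B'&\ra&B&\ra&B_{|p+p'}&\ra&0.
\end{array}$$
The vertical maps are surjective, and their kernels form the required
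sequence. The first kernel $M'$ has rank $12$ and degree $-14$. It is
semistable, as is the kernel of the evaluation map of any line bundle of
degree at least $2g$ on a smooth curve of genus $g$
\cite[Theorem 1.2]{butler}. \qed

\medskip\noindent {\em Proof of Theorem \ref{main}}.\hspace{2mm}
Suppose that $\cF=\cF_{n,n-33}$ has (F). An ample line bundle on
$\cH_{n,n-33}$ restricts on $\Sigma_0$ to a positive power of $\cO(1)$. So any
line bundle over $\Sigma_0$ that is built from $\cO(1)$ and the
$\det\cE_i$ has a positive power that extends to $\cF$. Lemma \ref{nef}
can therefore be applied to it. We do so three times.

\smallskip
Let $\Sigma_1\subset\cF$ be the preimage of $\Sigma_0$. It is isolated by
Proposition \ref{isolated}. By Lemma \ref{steiner}, the preimage of
$\cE_{14}(-1)$ in $V\ot\cO$ is a subbundle of rank $24$ on $\Sigma_1$. It
defines a morphism
$$g_1:\Sigma_1\lra G(24,V),$$
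which pulls the Pl\"ucker bundle back to $\det(\cE/\cE_{14})\ot\cO(-18)$.
Let $\Sigma_2$ be the fiber of $g_1$ over the space $V'$ of Proposition
\ref{plane}. It parametrizes the points $[s]\in\Pi$ together with a complete
flag for which $\cE_{14}(-1)=V'/sS_3$. It is connected, so it is isolated by
Lemma \ref{nef}.

\smallskip
On $\Sigma_2$ the bundle $\cE_{14}(-2)$ is the pull-back of $M$. The
inclusions $\cE_1(-2)\subset M\subset S_4\ot\cO$ define a morphism
$$g_2:\Sigma_2\lra\PP S_4,$$
which pulls the hyperplane bundle back to $\cE_1^{-1}\ot\cO(2)$. Let
$\Sigma_3$ be the fiber of $g_2$ over $[f]$. It is fibered over $\Gamma$ in
products of two flag varieties, so it is connected, and it is isolated by
Lemma \ref{nef}. On $\Sigma_3$ the bundle $(\cE_{14}/\cE_1)(-2)$ is the
pull-back of $M_\Gamma$.

\smallskip
Finally, consider on $\Sigma_3$ the line bundles
$$\lambda=(\cE_{14}/\cE_{13})(-2),\qquad L=\lambda^2\ot\cO(1).$$
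The first is a quotient of the pull-back of $M_\Gamma$. We claim that $L$ is
nef. Let $\gamma$ be a smooth projective curve mapping to $\Sigma_3$. If its
image in $\Gamma$ is a point, then $\cO(1)$ is trivial and $\lambda$ is
globally generated on $\gamma$, so $\deg_\gamma L\ge 0$. Otherwise $\gamma$
maps onto $\tG$, with some degree $\delta>0$. The pull-back of $M'$ to
$\gamma$ is still semistable, since the characteristic is zero. If it maps
non trivially to $\lambda$, then $\deg_\gamma\lambda\ge-7\delta/6$. If not,
Lemma \ref{quartic} shows that $\lambda$ is the pull-back of $\cO(-p-p')$, of
degree $-2\delta$. In both cases
$$\deg_\gamma L=2\deg_\gamma\lambda+4\delta\ge 0.$$

By Lemma \ref{nef}, some power $L^a$ with $a>0$ is globally generated on
$\Sigma_3$. Now every vector bundle on $\tG$ has a complete flag of
subbundles. So $\nu$ lifts to a morphism $\tG\ra\Sigma_3$ along which
$\lambda$ is the quotient $\cO(-p-p')$ of $\nu^*M_\Gamma$. The pull-back of
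$L$ by this morphism is
$$\cO(-2p-2p')\ot K_{\tG}(p+p')=\xi.$$
Hence $\xi^a$ is globally generated of degree zero, so it is trivial. This
contradicts the choice of $p$ and $p'$. \qed

\medskip\noindent {\it Remark}.
A plane curve of degree $k$ would lead in the same way to curves of degree
$k-3$ in $\Pi$. We took $k=7$ in order to reach quartics, and $35$ is the
dimension of the linear system of septics. There is no reason to think that
this bound is optimal. By \cite{im1,im2}, $R_n$ is finitely generated for
$n\le 4$.

\medskip\noindent {\it Question A}.
For which $n$ between $5$ and $34$ is $R_n$ finitely generated?

\subsection{Compactifications}

Let $X_n'\subset X_n$ be the union of the open orbit and of $\cO_{bound}$.
Its complement has codimension at least two. So $X'_n$ and $X_n$ have the
same line bundles, with the same sections.

\begin{theo}\label{compact}
Let $n\ge 35$, and let $Y$ be a complete variety containing $X'_n$ as a dense
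open subset. Then $Y-X'_n$ contains a divisor. If $Y$ is normal, its class
group has rank at least two, and $Y$ is not a Mori dream space.
\end{theo}

\proof Normalization does not change $X'_n$ or the dimension of its
complement, so we may assume that $Y$ is normal. If $Y$ were a Mori dream
space, its Cox ring would be finitely generated \cite{hk}. By Lemma \ref{F},
the smooth locus of $Y$ would have (F), and so would $X_n'$. This contradicts
Theorem \ref{main}.

Suppose now that $Y-X'_n$ has codimension at least two. Then
${\rm Cl}(Y)=\Pic(X_n)$, and the reflexive extension of $\cO(k)$ to $Y$ has the
same sections as $\cO(k)$. Cover $Y$ by finitely many non empty affine open
sets $Y_i$. The complement of $Y_i$ is non empty and of pure codimension
one. Regard it as a reduced divisor $D_i$.

The class of $D_i$ in ${\rm Cl}(Y)\ot\QQ$ is a multiple of $\cO(1)$. This
multiple is positive, because by Proposition \ref{ring} the bundle $\cO(k)$
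has no sections for $k<0$ and only constant ones for $k=0$. So there is a
single $k>0$ and sections $s_i$ of $\cO(k)$ whose divisors are positive
multiples of the $D_i$. The section $s_i$ trivializes $\cO(k)$ on $Y_i$.
Hence $\cO(k)$ is invertible on $Y$. It is ample, since the sets
$\{s_i\ne 0\}=Y_i$ are affine and cover $Y$. Its section ring is therefore
finitely generated, and $X_n$ has (F) by Lemma \ref{F}. This is again a
contradiction.

So $Y-X'_n$ contains a prime divisor. Its class is not torsion, since the
regular functions on $X'_n$ are constant. It lies in the kernel of the
surjection ${\rm Cl}(Y)\ra\Pic(X_n)$, so ${\rm Cl}(Y)$ has rank at least two.
\qed

\medskip
In particular, no birational modification of $Red(n)$ that preserves its two
largest orbits is a $\QQ$-factorial variety of Picard number one.

\begin{coro}
Let $n\ge 35$ and $d\ge n-1$. A normal projective variety that contains the
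curvilinear locus of $Hilb^n\PP^d$ as an open subset is never a Mori dream
space. In particular, the normalized main component of $Hilb^n\PP^d$ is not
one, and neither is any of its small $\QQ$-factorializations.
\end{coro}

\proof Fix a linear projection $\PP^d\dashrightarrow\PP^{n-1}$. The
subschemes that it maps isomorphically to a point of $\cH_{n,n-1}$ form an
open subset of the curvilinear locus. Each of them is the graph of $d-n+1$
linear forms, so this open set is $X_n\times\CC^{n(d-n+1)}$. It does not have
(F), since the section ring of $\cO(1)$ on it is a polynomial ring over
$R_n$. We conclude by Lemma \ref{F}. \qed

\medskip\noindent {\it Question B}.
Does the curvilinear locus of $Hilb^n\PP^3$ have property (F) for all $n$? Our
proof uses flags of all the relations between the points, and gives no answer
when $d$ is fixed and $n$ is large.

\subsection{Non regular elements}

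We end with the algebraic forms of Theorem \ref{main}.

\begin{coro}
Let $n\ge 35$. The polynomials on $\fgl_n$ whose restriction to every Cartan
subalgebra is a polynomial in $\Delta$ form an algebra that is not finitely
generated. This algebra is the intersection of $\CC[\fgl_n]$ with a subfield
of $\CC(\fgl_n)$.
\end{coro}

\proof The algebra is graded, and it equals $R_n$ by Proposition \ref{ring}.
Let $F$ be a polynomial in the fraction field of $R_n$. On a general Cartan
subalgebra, $F$ is a rational function of $\Delta$. This rational function has
no pole, since $\Delta$ takes every value, so it is a polynomial, of degree at
most $\deg F$. By continuity the same holds on every Cartan subalgebra. Thus
$F\in R_n$. \qed

\begin{theo}\label{rees}
Let $\fg$ be a reductive Lie algebra whose Dynkin diagram contains a
subdiagram of type $A_{34}$, for instance $\fgl_n$ with $n\ge 35$, or any
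simple Lie algebra of rank at least $35$. Let $J_\fg\subset\CC[\fg]$ be the
ideal of the set of non regular elements. Then the symbolic Rees algebra
$\bigoplus_{k\ge 0}J_\fg^{(k)}$ is not Noetherian.
\end{theo}

\proof For these graded algebras, being Noetherian is the same as being
finitely generated. The algebra $\bigoplus_kJ^{(k)}$ attached to $\fgl_{35}$
is bigraded, by $k$ and by the degree. By Proposition \ref{ring}, $R_{35}$ is
its ring of invariants under a one dimensional torus. So it is not finitely
generated. The same then holds for $\fsl_{35}$, since regularity does not
depend on the scalar part of a matrix.

In general, choose a semisimple $x\in\fg$ with centralizer
$\fl=\fz\oplus\fsl_{35}$, where $\fz$ is the center of $\fl$. Let $\fl^0$ be
the open set of those $y\in\fl$ for which ${\rm ad}\,y$ is invertible on
$\fg/\fl$. It contains $x$. If $G$ is the adjoint group, the action map and
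the projection
$$\mu:G\times\fl^0\lra\fg,\qquad \pi:G\times\fl^0\lra\fsl_{35}$$
are both smooth. The centralizer in $\fg$ of an element $y\in\fl^0$ lies in
$\fl$. So $y$ is regular in $\fg$ if and only if its component in $\fsl_{35}$
is regular. Symbolic powers of radical ideals commute with smooth pull-back,
hence
$$\mu^*J_\fg^{(k)}=\pi^*J_{\fsl_{35}}^{(k)}\qquad\mbox{for all }k.$$

Suppose that the symbolic Rees algebra of $J_\fg$ is generated in degrees
$k\le k_0$. Restrict the equality above along the section $u\mapsto(1,x+u)$ of
$\pi$, which is defined near $u=0$. We find that for $k>k_0$ the module
$$J_{\fsl_{35}}^{(k)}\Big/\sum_{0<i<k}
J_{\fsl_{35}}^{(i)}\,J_{\fsl_{35}}^{(k-i)}$$
vanishes near the origin. Being graded, it is zero. So the symbolic Rees
algebra for $\fsl_{35}$ is finitely generated, a contradiction. \qed

\medskip\noindent {\it Question C}.
Does the analogous statement hold for the non regular symmetric matrices,
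which correspond to the first Severi variety? Does it hold for the big
diagonal of $(\CC^d)^n$ when $d\ge 3$? For $d=2$ the symbolic and ordinary
powers of the ideal of the big diagonal coincide, by a theorem of Haiman
\cite{haiman}.

\end{document}
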